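\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Gm{\mathbb{G}_m}
\def\D{\Delta}
\def\s{\sigma}
\def\g{\gamma}
\def\cX{{\cal X}}
\def\cO{{\cal O}}
\def\cE{{\cal E}}
\def\bX{\bar{X}}
\def\bk{\bar{k}}
\def\hP{\hat{P}}
\def\ra{\rightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\title{The fibers of the $l$-component of the non-abelian Albanese map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Kim and Tamagawa showed that points of a curve over an $l$-adic field with the same smooth reduction have isomorphic torsors of prime-to-$l$ solvable paths. We prove the converse on semistable models of all hyperbolic curves. It holds already for the metabelian quotient, and this is best possible. We also determine the fibers of the pro-$\Sigma$ map for every non-empty set $\Sigma$ of primes different from $l$.
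\end{abstract}

Throughout, $F/\Q_l$ is a finite extension with valuation ring $R$, residue field $k$ and absolute Galois group $G_F$. We fix a hyperbolic curve $X$ over $F$, proper or affine, and a base-point $b\in X(F)$. For a non-empty set $\Sigma$ of primes with $l\notin\Sigma$, let $\D^\Sigma$ be the maximal pro-$\Sigma$ quotient of $\pi_1(\bX,b)$. The pro-$\Sigma$ paths from $b$ to $x\in X(F)$ form a torsor, with class
$$[\hP^\Sigma(x)]\in H^1(G_F,\D^\Sigma).$$
We omit $\Sigma$ from the notation when it consists of all primes other than $l$. As in \cite{KT}, put $\D^{(1)}=\D$, $\D^{(n+1)}=[\D^{(n)},\D^{(n)}]$ and $\D_{(n)}=\D/\D^{(n)}$. Thus $\D_{(2)}$ is abelian and $\D_{(3)}$ is metabelian. The theorem of Kim and Tamagawa \cite{KT} says that the induced class
$$[\hP_{(n)}(x)]\in H^1(G_F,\D_{(n)})$$
is constant on the integral points of a model that have a given smooth reduction. Our purpose is to decide exactly when two points have the same class.

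A {\em semistable model} $\cX$ of $X$, over the integers of a finite extension of $F$, will mean the complement of the cusps in a regular proper model with reduced nodal special fiber. We require that the cusps extend to disjoint sections, and that each smooth rational component of the geometric special fiber contain at least two points that are nodes or cusps. Given $x,y\in X(F)$, there is a semistable model on which both are integral: start from the stable model and blow up nodes and cusps of the special fiber. Fix one, and let $x_s,y_s$ be the reductions, which are smooth points. We call the connected components of the smooth locus of $\cX\otimes\bk$ the {\em strata}. Each stratum is hyperbolic or isomorphic to $\Gm$.

\begin{thm}\label{A}
For every $n\geq3$, we have $[\hP_{(n)}(x)]=[\hP_{(n)}(y)]$ if and only if $x_s=y_s$.
\end{thm}

This is false for $n=2$. On a once-punctured elliptic curve with good reduction, the two abelian classes agree whenever $x_s-y_s$ has $l$-power order.

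For smaller $\Sigma$, such as the set $\{p\}$ that underlies the unipotent theory, the fibers can be larger. For a hyperbolic curve $C$ over $\bk$, let $\Aut(C)$ be its group of automorphisms as a scheme, not necessarily $\bk$-linear. Let $\Gamma^\Sigma(C)$ be the kernel of the outer action of this group on $\pi_1^\Sigma(C)$. We will see that $\Gamma^\Sigma(C)$ embeds in $\Gal(\bk/\F_l)$.

\begin{thm}\label{B}
For every $\Sigma$, we have $[\hP^\Sigma(x)]=[\hP^\Sigma(y)]$ if and only if $x_s$ and $y_s$ lie on the same stratum $C$ and either

(1) $C\simeq\Gm$ and the order of $y_s/x_s$ is prime to $\Sigma$; or

(2) $C$ is hyperbolic and $y_s\in\Gamma^\Sigma(C)\,x_s$.
\end{thm}

The first theorem turns the finiteness statement of \cite{KT} into an exact count.

\begin{cor}\label{count}
If $\cX$ is a semistable model over $R$ and $n\geq3$, the image of $\cX(R)\ra H^1(G_F,\D_{(n)})$ is in bijection with the set of smooth $k$-points of $\cX$.
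\end{cor}

The following case of the second shows that $\Gamma^\Sigma(C)$ cannot be omitted.

\begin{cor}\label{tripod}
Let $p\neq l$. Two $R$-points of $\mathbb{P}^1\setminus\{0,1,\infty\}$ have the same pro-$p$ class if and only if their reductions are conjugate over $\F_l(\mu_{p^\infty})$.
\end{cor}

The closest earlier result is due to Betts and Dogra \cite{BD}. They prove that the $\Q_p$-unipotent classes of $x$ and $y$ agree exactly when $x_s$ and $y_s$ lie on the same stratum. We use their theorem, and our work lies in separating the points within a stratum. Betts \cite{Be} extended the local constancy of \cite{KT} to the whole of $\D$ for smooth varieties of any dimension. Over finite fields, Sa\"\i di and Tamagawa proved that prime-to-$l$ decomposition groups separate the points of a hyperbolic curve outside a finite exceptional set (\cite{ST1}, Proposition 1.8). For smaller $\Sigma$ they leave even the finiteness of that set open \cite{ST2}. Proposition \ref{meta} needs no exceptional set and uses only the metabelian quotient, while Corollary \ref{orbit} treats every $\Sigma$.

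Both proofs use ideas from elsewhere. The first rests on the relation between Stickelberger elements, theta divisors and the Lang isogeny (compare \cite{An}), and on a Fourier--Mukai computation of the kind made in \cite{JP}. The second uses Tamagawa's method of detecting points by the trace formula \cite{T1}, Raynaud's theta divisor \cite{Ra} with a count of torsion points as in \cite{T2}, and a polynomial argument suggested by the theorem of Carlitz and McConnel \cite{Ca,Mc}. Families of covers are also used to separate points, in characteristic zero, by Porowski \cite{Po}.

\section{Proof of the first theorem}

We begin with five facts needed for both theorems. The ground field $K$ is finite over $\F_l$ or $\Q_l$. A path between $\bar K$-points of a variety is {\em invariant} if an open subgroup of $G_K$ fixes it. We write $H_1$ for the abelianized geometric pro-$\Sigma$ fundamental group.

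(A) Invariant paths are preserved by morphisms and lift to Galois $\Sigma$-covers. An invariant metabelian path lifts to an invariant abelian path on any abelian $\Sigma$-cover.

(B) If $K$ is finite and $G$ is semi-abelian, then $H^1(G_K,T_pG)=G(K)\otimes\Z_p$ by Kummer theory. So two points of $G$ are joined by an invariant pro-$\Sigma$ path exactly when their difference has order prime to $\Sigma$.

(C) On a smooth curve, invariant paths between two given points are unique, in the pro-$\Sigma$ group and at each solvable level. Indeed, for any cover $Y$ the group $H_1(Y)$ is the Tate module of a generalized Jacobian, so it has no non-zero invariants. A non-trivial loop survives in some $H_1(Y)$, and each step of the derived series is an inverse limit of such groups. An invariant path between $K$-points is therefore fixed by all of $G_K$. In particular, $x$ and $y$ have the same class exactly when an invariant path joins them, and we may enlarge $F$ freely.

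(D) We use the standard theory of admissible covers \cite{Sa,LL}. Let $Y\ra\bX$ be a Galois $\Sigma$-cover. After enlarging $F$, the normalization of $\cX$ in $Y$ is \'etale over the smooth locus of $\cX$, and resolving its nodes gives a semistable model of $Y$. If $x_s,y_s$ lie on a stratum $C$, restriction of covers to $C$ gives a Galois equivariant map
$$\iota:\pi_1^\Sigma(C;x_s,y_s)\ra\pi_1^\Sigma(\bX;x,y).$$
It has the following topological description. Represent each stratum $C$ by a compact surface $S_C$, with one boundary circle per puncture. Attach an annulus for each node and a punctured disc for each cusp, obtaining a surface $S$. Then $\D^\Sigma$ is the pro-$\Sigma$ completion of $\pi_1(S)$, and $\iota$ is induced by $S_C\subset S$, compatibly with covers. An open subgroup of inertia acts on $H_1(Y)$ by the Picard--Lefschetz formula.

(E) The theorem of Betts and Dogra (\cite{BD}, section 1.3) says that $x_s$ and $y_s$ lie on the same stratum if there is a $G_F$-fixed path from $x$ to $y$ in the maximal $3$-step $\Q_p$-unipotent quotient, for some $p\neq l$. Groups of nilpotency class $3$ are metabelian, so an invariant metabelian path suffices.

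\medskip

Applying $\iota$ to the constant path recovers the `if' part of Theorem \ref{A}, which is the result of \cite{KT}. For the rest of this section, $\Sigma$ consists of all primes other than $l$. The main case of the converse is the following.

\begin{prop}\label{meta}
Let $C$ be a smooth proper geometrically connected curve of genus $g\geq2$ over $k=\F_q$. If $x,y\in C(k)$ are joined by an invariant metabelian prime-to-$l$ path, then $x=y$.
\end{prop}

Embed $C$ in its Jacobian $J$ by $z\mapsto z-x$. Let $W_s$ be the sum of $s$ copies of $C$, and put $\Theta=W_{g-1}$. Let $k_r$ be the field with $Q=q^r$ elements, $\phi$ the $Q$-power Frobenius, and $\lambda=\phi-1$ the Lang isogeny. We will work on the curve
$$Y=\lambda^{-1}(C)\subset J,$$
a connected \'etale cover of $C$ with group $J(k_r)$. All estimates are for $r\ra\infty$.

The curve $Y$ contains $J(k_r)$, whereas an effective divisor in a fixed numerical class contains only $O(Q^{g-1})$ points of $J(k_r)$. So for large $r$ no such divisor contains $Y$. Moreover, a fixed divisor $Z$ satisfies
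\begin{equation}\label{int}
Z\cdot Y=(Z\cdot C+o(1))\,Q^{g-1}.
\end{equation}
Indeed, if $Z$ corresponds to the Rosati-symmetric endomorphism $\zeta$, then $Z\cdot C=\frac12\Tr\zeta$ and $Z\cdot Y=\frac12\deg(\lambda)\Tr(\zeta(\lambda^\dagger\lambda)^{-1})$. By Weil's theorem, the eigenvalues of $\lambda^\dagger\lambda=Q+1-\phi-\phi^\dagger$ are $Q+O(\sqrt Q)$.

\begin{lem}\label{extend}
Let $\cE=\cO(j\Theta)$, where $j>0$ is prime to $l$. For large $r$, restriction $H^0(J,\cE)\ra H^0(Y,\cE)$ is bijective.
\end{lem}
{\em Proof.} We have just seen injectivity, so it suffices to bound $h^0(Y,\cE)$. Identify $J$ with its dual and let $\Psi$ be the Fourier--Mukai equivalence. We use the following facts (\cite{Mu}, (3.4) and 3.11): $\Psi\lambda^*=\hat\lambda_*\Psi$, and $V=\Psi(\cE)^\vee$ is a vector bundle of rank $h^0(J,\cE)$ such that $[j]^*V$ is a sum of copies of $\cE$.

Regard the canonical sheaf $K_C$ as a sheaf on $J$, so that $K_Y=\lambda^*K_C$. By Serre duality,
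$$H^0(Y,\cE)^*={\rm Ext}^1_J(\cE,\lambda^*K_C)=\mathbb{H}^1(J,\Psi(K_C)\otimes\hat\lambda^*V).$$
The complex $\Psi(K_C)$ has cohomology sheaves ${\cal R}^0$ and ${\cal R}^1$. By duality on $C$, the sheaf ${\cal R}^1$ is invertible on the subscheme where the universal line bundle on $C$ is trivial, and zero elsewhere. That subscheme is the reduced origin. Hence
$$h^0(Y,\cE)\leq h^0(J,\cE)+h^1({\cal R}^0\otimes\hat\lambda^*V).$$
As $l\nmid j$, the last term vanishes if $H^1([j]^*{\cal R}^0\otimes\hat\lambda^*\cE)=0$. Fujita's theorem \cite{Fu} gives an $i$ such that $H^1([j]^*{\cal R}^0\otimes L)=0$ whenever $L(-i\Theta)$ is a nef line bundle. The eigenvalue estimate shows that $L=\hat\lambda^*\cE$ has this property for large $r$. $\Box$

\begin{lem}\label{degree}
Fix an effective divisor $E$ on $J$. For non-constant rational functions $f$ on $J$ with polar divisor $E_\infty\leq E$, we have, uniformly in $f$,
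$$\deg(f|_Y)=(E_\infty\cdot C+o(1))\,Q^{g-1}.$$
\end{lem}
{\em Proof.} Let $B$ be the scheme-theoretic intersection of the zero and polar divisors of $f$. Let $\beta$ be the degree of the divisor $D=B\cap Y$ on $Y$. Then $\deg(f|_Y)=E_\infty\cdot Y-\beta$. By (\ref{int}) we have $\beta=O(Q^{g-1})$, and we must improve this to $o(Q^{g-1})$.

There are finitely many possibilities for $E_\infty$. For large $i$, the Koszul complex therefore gives $h^0(B+u,\cO(i\Theta))=O(i^{g-2})$, uniformly in $f$ and $u\in J$. Since $h^0(J,\cO(i\Theta))=i^g$, there is a constant $c>0$ such that any $t=\lfloor ci^2\rfloor$ translates of $B$ lie in a member of $|i\Theta|$.

Fix $i$. The group $J(k_r)$ acts freely on $Y$, so the translates $D_u=(B+u)\cap Y$ satisfy
$$\sum_{u\in J(k_r)}\deg\min(D,D_u)\leq\beta^2.$$
Averaging, we find $u_1,\ldots,u_t\in J(k_r)$ with
$$\sum_{a<a'}\deg\min(D_{u_a},D_{u_{a'}})\leq t^2\beta^2/|J(k_r)|=O(Q^{g-2}).$$
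A member of $|i\Theta|$ containing all the $B+u_a$ does not contain $Y$. Hence
$$i\Theta\cdot Y\geq\deg\max_a D_{u_a}\geq t\beta-O(Q^{g-2}).$$
Thus $\beta\leq(ig/t+o(1))Q^{g-1}$, and $ig/t$ can be made arbitrarily small. $\Box$

\medskip

{\em Proof of Proposition \ref{meta}.} Suppose $x\neq y$. By (B), $y-x$ has order $l^a>1$. Let $r$ run through the primes not dividing $l\,|GL_g(\F_l)|$. The $q$-power Frobenius and its $r$-th power then generate the same closed group of automorphisms of $J(\bk)[l^\infty]$. So $A=J(k_r)[l^\infty]$ equals $J(k)[l^\infty]$, independently of $r$.

The curve $Y'=Y/A$ is an abelian cover of $C$ whose group $H=J(k_r)/A$ has order prime to $l$. Lift the given path to $Y'$, starting at the image $x'$ of $0$. It ends at a $k$-point $y'$ above $y$. By (A) and (B), the class $\tau=y'-x'$ in the Jacobian of $Y'$ has $l$-power order.

We first find an annihilator of $\tau$. Put $c_d=\sum_D[D-dx]\in\Z[H]$, where $D$ runs through the effective $k_r$-divisors of degree $d$ on $C$. Let $\psi$ be a non-trivial character of $H$. By Weil's theory of $L$-functions, the characteristic polynomial of $\phi$ on the $\psi$-part of the Tate module of $Y'$ is $\sum_{d=0}^{2g-2}\psi(c_d)T^{2g-2-d}$. With $N_H$ the norm element, it follows that
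$$(|H|-N_H)\sum_{d=0}^{2g-2}c_d\phi^{2g-2-d}=0$$
as an endomorphism of the Jacobian. Now $\phi\tau=\tau$, $l^aN_H\tau=0$ and $l\nmid|H|$. Therefore $\tau$ is killed by $l^a\sum_{u\in J(k_r)}\mu(u)[u]$, where
$$\mu(u)=\sum_{d=0}^{2g-2}\frac{Q^{h^0(u+dx)}-Q^{\max(0,d+1-g)}}{Q-1}.$$

The ring $\Z_l[H]$ is a product of unramified extensions of $\Z_l$, each preserved by the automorphism $h\mapsto h^l$. Every ideal is thus preserved by this automorphism, including the annihilator of $\tau$. Consequently, for {\em every} power $m$ of $l$, the element $l^a\sum\mu(u)[mu]$ kills $\tau$. Pulling back to $Y$, we obtain a function $f$ on $Y$ whose zeros lie above $y$ and whose polar divisor is
\begin{equation}\label{poles}
l^a\sum_{u\in J(k_r)}\sum_{t\in A}\mu(u)\,[mu+t].
\end{equation}

To estimate this divisor, let $\Theta_s$ be the locus where $h^1(u+(g-1+s)x)>0$. For $0\leq s\leq g-1$ it is a translate of $-W_{g-1-s}$. Also $\Theta_0=\Theta$ and $\Theta_g=\emptyset$. By Riemann--Roch, $\mu$ vanishes outside $\Theta$. If $u\in\Theta_s\setminus\Theta_{s+1}$, the terms of $\mu(u)$ with $d>g-1+s$ vanish, and the others have $h^0(u+dx)\leq s+1$. So $1\leq\mu(u)\leq4gQ^s$. As $|\Theta_s(k_r)|=O(Q^{g-1-s})$, we get
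\begin{equation}\label{small}
\deg f\leq c\,Q^{g-1},\qquad\mbox{with $c$ independent of $m$ and $r$.}
\end{equation}

Next we extend $f$ to $J$. On $Y$ we have the identity
$$v=\phi^s(v)-(1+\phi+\cdots+\phi^{s-1})\lambda(v),$$
whose last term takes values in $W_s$. For $w\in J(k_r)$, the map $\phi^s$ is constant, with value $w$, on the subscheme $Q^s[w]$ of $Y$. This subscheme therefore lies in $w-W_s$.

Fix $m$. The closed sets $m\Theta_s+A-W_s$ have dimension at most $g-1$ and do not depend on $r$. Take an effective divisor containing all of them, multiply it by $4gl^a|A|$, and enlarge it to a member $E$ of some $|j\Theta|$ with $l\nmid j$. A given point occurs as $mu+t$ for exactly $|A|$ pairs $(u,t)$. Hence (\ref{poles}) is bounded by $E|_Y$. By Lemma \ref{extend}, for large $r$ the function $f$ extends to $J$, with polar divisor $E_\infty\leq E$.

By (\ref{poles}), $[m]^{-1}E_\infty$ contains $\Theta(k_r)$. There are only finitely many possible $E_\infty$, so for large $r$ the Lang--Weil estimate forces $E_\infty$ to contain the prime divisor $Z_m=[m](\Theta)$. Lemma \ref{degree} and (\ref{small}) now give
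$$Z_m\cdot C\leq c\qquad\mbox{for all powers $m$ of $l$.}$$
Since $C\equiv\Theta^{g-1}/(g-1)!$, the $Z_m$ have bounded degree. They are defined over $k$, so there are only finitely many of them.

On the other hand, $\Theta$ is not stable under any non-zero translation, so $\Theta\ra Z_m$ is generically injective on geometric points. The induced map of normalizations is finite and purely inseparable, hence an isomorphism on full \'etale fundamental groups. Since $\pi_1(C^{g-1})\ra\pi_1(J)$ is onto, the fundamental group of the normalization of $Z_m$ has image $m\pi_1(J)$. These subgroups are pairwise distinct, because $J(\bk)$ has a point of order $l$. This is a contradiction. $\Box$

\medskip

We return to $X$ over $F$. Suppose that $\g$ is an invariant metabelian path from $x$ to $y$. By (E), the reductions lie on one stratum $C$. Base $\D$ at $x$, and write $\Pi$ for the prime-to-$l$ fundamental group of $C$ at $x_s$.

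\begin{lem}\label{inside}
There is a path $\g_0$ in $C$ with $\iota(\g_0)\equiv\g$ modulo $\D^{(3)}$.
\end{lem}
{\em Proof.} Start with any $\g_0$, and write $\iota(\g_0)=\g\delta$ with $\delta\in\D^{(i)}/\D^{(3)}$, where $i$ is $1$ or $2$. We show how to increase $i$.

Let $Y$ correspond to an open normal subgroup $\D_Y\supset\D^{(i)}$, and let $C'$ be the stratum of $Y$ containing the reduction of its base-point. Let $M\subset H_1(Y)$ be generated by the homology of all the strata, and let $M'\subset M$ be the image of $H_1(C')$. Inertia fixes $\g_0$, so an open subgroup of inertia fixes the class of $\delta$ in $H_1(Y)$. The monodromy pairing on $H_1(Y)/M$, the homology of the dual graph, is non-degenerate. Hence this class lies in $M$.

For $\rho$ in an open subgroup of $G_F$, the element $\delta^{-1}\rho(\delta)$ comes from $\iota(\Pi)\cap\D_Y$. So the class of $\delta$ in $M/M'$ is invariant. But $M/M'$ is torsion-free, since it embeds in the first homology of an oriented surface relative to a subsurface. Its Frobenius weights are $-1$ and $-2$. Thus $\delta\in(\iota(\Pi)\cap\D_Y)[\D_Y,\D_Y]$.

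Letting $Y$ vary, compactness gives $\delta\in(\iota(\Pi)\cap\D^{(i)})\D^{(i+1)}$. We can now correct $\g_0$ by an element of $\Pi$. $\Box$

\begin{lem}\label{homology}
Let $Y\ra\bX$ be the maximal abelian cover of exponent $m>1$, with $l\nmid m$, and let $C'$ be a stratum above $C$. Then $H_1(C')\ra H_1(Y)$ is injective.
\end{lem}
{\em Proof.} Let $S'\ra S$ be the corresponding cover of surfaces, and call the components of the preimage of $S_C$ {\em sheets}. Call a component of the complement of $S_C$, or of a sheet, {\em large} if it is not a once-punctured disc.

A large component $T$ of $S\setminus S_C$ has positive genus, or at least two boundary circles, or at least two punctures. In each case $T$ contains a loop, or an arc between punctures, that meets some loop of $S_C\cup T$ with intersection number one. So $S_C\cup T$ has larger image in $H_1(S,\Z/m)$ than $S_C$ does. It follows that each lift of $T$ adjoins at least two sheets. Hence every large component of the complement of a sheet contains another sheet.

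Suppose that the complement of one sheet, and so of every sheet, has two large components. Among all these components choose one, $T'$, containing the fewest sheets. Take a sheet $S''\subset T'$. The connected set $S'\setminus T'$ lies in one component of $S'\setminus S''$. Another large component then lies in $T'$ and contains fewer sheets, which is impossible.

So there is at most one large component. If some component is a punctured disc, then every sheet adjoins one, and all components contain punctures. Otherwise the complement of a sheet is connected or empty. The kernel in question is generated by the boundaries of the components without punctures, so it vanishes in either case. $\Box$

\medskip

We can now finish the proof of Theorem \ref{A}. Let $C^c$ be the smooth compactification of $C$. By Lemma \ref{inside}, the path $\g_0$ is invariant modulo $\iota^{-1}(\D^{(3)})$. The homomorphism $\Pi\ra\pi_1^\Sigma(C^c)$ kills the boundary circles of $S_C$, so it extends to $\D$. Hence $\g_0$ gives an invariant metabelian path on $C^c$. If the genus is at least two, Proposition \ref{meta} gives $x_s=y_s$.

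In the other cases, Lemma \ref{homology} shows that $\g_0$ lifts to an invariant abelian path on $C'$. If $C$ has genus zero, embed it in $\Gm$. By (B), $y_s/x_s$ has $l$-power order, so it is $1$.

If $C$ has genus one, it has a puncture. The extension of $\Pi\ra\pi_1^\Sigma(C^c)$ to $\D$ shows that $C'$ dominates $[m]^{-1}C\subset C^c$. We thus get points $x',y'$ above $x_s,y_s$ whose difference has $l$-power order in the generalized Jacobian of $[m]^{-1}C$. A torus has no points of order $l$, so this order is the order $l^a$ of $y_s-x_s$ in the Jacobian of $C^c$. If $x_s\neq y_s$, a function of degree $l^a$ on $C^c$ therefore takes the value $1$ at all the punctures of $[m]^{-1}C$. This is impossible when $m^2>l^a$. $\Box$

\section{Proof of the second theorem}

Again the main case concerns a proper curve over a finite field. Fix a prime $p\neq l$. For a hyperbolic curve $C$ over $\bk$, the group $\Aut(C)$ is an extension of an open subgroup of $\Gal(\bk/\F_l)$ by a finite group. It is profinite, and acts continuously on the set $C(\bk)$ of closed points.

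\begin{prop}\label{prop}
Let $C$ be a smooth proper curve of genus $g\geq2$ over $\bk$, and put $J=\Pic^0(C)$. If $x,y\in C(\bk)$ are joined by an invariant pro-$p$ path, then $y=\alpha(x)$ for some $\alpha\in\Aut(C)$ acting trivially on $T_pJ$.
\end{prop}

We will construct a permutation of $C(\bk)$ taking $x$ to $y$, and then show that it is an automorphism. Choose $k=\F_q$ over which $C,x,y$ are defined, and keep the notation $k_r$ and $Q=q^r$. Let $U_N\subset C^N$ be the space of $N$-tuples of distinct points.

\begin{lem}\label{trace}
Let $\pi:V\ra U$ be a morphism of $k$-varieties, with $U$ geometrically connected. Suppose that over $\bk$ it factors as
$$V\ra U\times_{U_N}U_{N'}\ra U,$$
where $U_{N'}\ra U_N$ is a projection and the first arrow is a torsor under a finite $p$-group. If $u,u'\in U(k)$ are joined by a $G_k$-fixed pro-$p$ path, then $|V_u(k_r)|=|V_{u'}(k_r)|$ for all $r$.
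\end{lem}
{\em Proof.} Over $\bk$, call a sheaf unipotent if it is an iterated extension of constant sheaves $\F_p$. Direct image along a torsor under a $p$-group preserves unipotence. So do the functors $R^i(-)_!$ for the complement of disjoint sections in a constant family of proper curves, by excision and d\'evissage. The Leray spectral sequence shows that each $R^i\pi_!\Z/p^a$ is geometrically unipotent.

The path thus gives Frobenius equivariant isomorphisms between the stalks of these sheaves at $u$ and $u'$, compatibly with $a$. Now apply the trace formula. $\Box$

\begin{lem}\label{perm}
There is a $G_k$-equivariant permutation $\s$ of $C(\bk)$ with $\s x=y$ such that, for all $N$, each $u\in U_N(\bk)$ is joined to $\s u$ by an invariant pro-$p$ path in $U_N$. Moreover:

(1) $\s z-z$ has order prime to $p$ in $J$, for every $z$.

(2) If $\dv f'=\s(\dv f)$, and $z,w$ lie outside $\dv f$, then $f(z)/f(w)$ and $f'(\s z)/f'(\s w)$ differ by a factor of order prime to $p$.
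\end{lem}
{\em Proof.} Let $I\subset C(\bk)$ be a finite Galois stable set containing $x$. Let $U_I$ be the $k$-form of $U_{|I|}$ parametrizing injections $I\ra C$, and map it to $C$ by evaluation at $x$. The inclusion $u_I$ is a $k$-point above $x$.

The geometric pro-$p$ universal cover of $U_I$, pointed at $u_I$, descends to a tower of $k$-varieties $V$ with $k$-points above $u_I$. By Lemma \ref{trace}, every $V_y(k)$ is non-empty. An element of the inverse limit of these finite sets is an equivariant injection $I\ra C(\bk)$ taking $x$ to $y$, together with an invariant path to it from $u_I$.

A second inverse limit, over $I$, gives an equivariant injection $\s$ with the stated path property. It preserves each finite set $C(k_r)$, so it is bijective. Assertion (1) follows from (B).

For (2), assume $z\neq w$. Write $\dv f=\sum m_ia_i$ and $u=(z,w,a_1,a_2,\ldots)\in U_N$. Over $U_N$, the generalized Jacobian with modulus the first two coordinates is an extension $G$ of $J$ by $\Gm$. It has the section $s=\sum m_ia_i$. The two ratios are the values $s(u),s(\s u)\in\Gm$.

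The sheaves $G[p^a]$ and their torsors $[p^a]^{-1}(s)$ have $p$-groups as geometric monodromy. Over a finite extension of $k$, the path therefore gives a Galois isomorphism $T_pG_u\simeq T_pG_{\s u}$. It is the identity on $\Z_p(1)$ and matches the Kummer classes of $s$. So the two elements of $\Gm$ have the same Kummer class in $T_pG_{\s u}$, and (B) applies. $\Box$

\medskip

For $a\in C^N$, write $[a]\in\Pic^N(C)$ for the class of $\sum a_i$. Assertion (1) controls only the $p$-part of $[\s a]-[a]$. The next two lemmas deal with the rest.

\begin{lem}\label{theta}
For $N\geq1$ there are an ample effective divisor $\Omega\subset J$ and a $\s$-stable proper closed subset $\Xi\subset C^N\times C^N$ that contains every $(a,b)$ with $[a]-[b]\in\Omega$.
\end{lem}
{\em Proof.} Let $\Omega_0$ be the set of $M\in J$ for which Frobenius
$$H^1(C,M^{-1})\ra H^1(C,M^{-l})$$
is not surjective. By Raynaud's theorem (\cite{Ra}, 4.1.1), it is the support of a divisor algebraically equivalent to $l-1$ times a theta divisor.

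Let $m>l$ be a power of $p$. There is a complete intersection curve $Z\subset J$ through $0$, of class independent of $m$, with no component in $[m](\Omega_0)$. Hence $\Omega_0$ contains at most $[m]^{-1}Z\cdot\Omega_0=O(m^{2g-2})$ points of $J[m]$. The orbits of multiplication by $l$ on $J[m]$ have fewer than $m$ elements. So we can fix $m$ and a non-trivial $M_0\in J[m]$ such that no $M_0^{l^i}$ lies in $\Omega_0$. Put $\Omega=[m](\Omega_0)$, which is ample.

Write $A=\sum a_i$ and $B=\sum b_i$. Let $W\ra C^N\times C^N$ be the $J[m]$-torsor of triples $(a,b,M)$ with $M^m\simeq\cO(A-B)$. It is irreducible, because $\pi_1(C)\ra\pi_1(J)$ is onto. Choose a power $\nu=1+hm>1$ of $l$. For $0<j<m$, the $\nu$-th power map
$$M^{-j}(-B)\ra M^{-j\nu}(-\nu B)\simeq M^{-j}(-jhA-(\nu-jh)B)\subset M^{-j}(-B)$$
defines, up to a scalar, a semilinear endomorphism $\Phi_j$ of $H^1(M^{-j}(-B))$. These spaces have constant dimension $g-1+N$, and $\Phi_j$ varies algebraically, locally on $W$. So the stable rank of $\Phi_j$, meaning the rank of its high iterates, is lower semicontinuous.

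At $(a,a,M_0)$ with $a\in U_N$, the map $\Phi_1$ respects the sequence
$$0\ra H^0(M_0^{-1}|_B)\ra H^1(M_0^{-1}(-B))\ra H^1(M_0^{-1})\ra0.$$
It is bijective on the left since $B$ is reduced, and on the right by the choice of $M_0$. Thus $\Phi_1$ is generically bijective.

Since $h<\nu/l$, the map $\Phi_1$ always factors through the $l$-th power map
$$H^1(M^{-1}(-B))\ra H^1(M^{-l}(-B)).$$
These two spaces have the same dimension, and they surject onto $H^1(M^{-1})$ and $H^1(M^{-l})$. So $\Phi_1$ is not bijective if $M\in\Omega_0$.

Take the locus in $W$ where the sum of the stable ranks is less than its generic value. Let $\Xi$ be the union of its image and the complement of $U_{2N}$. Only the stability under $\s$ remains to be proved.

A triple above $u\in U_{2N}$ defines a cyclic cover $Y\ra C$ of degree $m$, totally ramified along $A+B$. We have
$$H^1(Y,\cO)=H^1(C,\cO)\oplus\bigoplus_{0<j<m}H^1(M^{-j}(-B)),$$
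and the $\nu$-th power Frobenius acts on the $j$-th summand by $\Phi_j$. The sum of the stable ranks is therefore the $l$-rank of $Y$ minus that of $C$.

Add an auxiliary point $w$, pull $W$ back to a cover $W'\ra U_{2N+1}$, and rigidify the line bundles at $w$. The curves $Y$, with their $2N$ ramification points removed, then form a $\mu_m$-torsor over $W'\times_{U_{2N+1}}U_{2N+2}$. Lift to $W'$ the invariant path from $(u,w)$ to $(\s u,\s w)$. By Lemma \ref{trace}, the covers at its two ends have the same zeta function over some finite field. Hence they have the same $l$-rank, and $\s\Xi\subset\Xi$. Equality follows because all orbits of $\s$ are finite. $\Box$

\medskip

From now on $N=2g+1$, and $r$ tends to infinity through factorials.

\begin{lem}\label{dense}
There is an $\epsilon>0$ such that, for large $r$, there is a set $T$ of at least $\epsilon Q^{N-g}$ reduced effective $k_r$-divisors of degree $N$ for which each of $T$ and $\s T$ lies in a single linear system.
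\end{lem}
{\em Proof.} Let $O\subset U_N$ be the dense open set of those $a$ whose fiber $\Xi_a$ is not all of $C^N$. It is $\s$-stable. For $c\in\Pic^N(C)$ put
$$B_c=\{b\in C^N:c-[b]\in\Omega\},\qquad E_c=\{a\in O:B_c\subset\Xi_a\}.$$
Then $E_c$ is closed in $O$ and contains $\Lambda_c=\{a\in O:[a]=c\}$.

For $a\in O$, the classes whose entire fiber in $C^N$ lies in $\Xi_a$ are contained in a proper closed subset of $\Pic^N(C)$. Such a subset contains $c-\Omega$ for only finitely many $c$, since $\Omega$ is an ample divisor. So $a$ lies in finitely many $E_c$, and the constructible set $\{(a,c):a\in E_c\}$ has dimension at most $N$. We can therefore fix a general $c$ with
$$\dim\Lambda_c=\dim E_c=N-g.$$

The set $\s E_c=\{a\in O:\s B_c\subset\Xi_a\}$ is also closed in $O$. It has as many $k_r$-points as $E_c$, so it too has dimension $N-g$, by Lang--Weil. The image of $\Lambda_c(k_r)$ in it consists of at least $(1-o(1))Q^{N-g}$ points $a$. By Lemma \ref{perm}(1), each of them has $[a]-c$ of order prime to $p$.

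Let $Z$ be the smooth locus of a component of $\s E_c$ on which $a\mapsto[a]-c$ is not constant. The image of $\pi_1(Z)$ in $T_pJ$ is non-zero, so the order $d_j$ of its image in $J[p^j]$ tends to infinity. The pull-back of $[p^j]$ to $Z$ has $p^{2gj}/d_j$ geometric components. For large $r$, each of our points on $Z$ has $p^{2gj}$ rational preimages. By Lang--Weil, $Z$ contains at most $(1/d_j+o(1))Q^{N-g}$ of the points. As $j$ is arbitrary, it contains $o(Q^{N-g})$ of them.

A fixed positive proportion of the points thus lies on one of the finitely many components where $[a]$ is constant. Take their preimages in $\Lambda_c$, and forget the ordering of the coordinates. $\Box$

\medskip

{\em Proof of Proposition \ref{prop}.} Fix a finite set $I\subset C(\bk)$ and a power $m$ of $p$ with $m>\max(1/\epsilon,2N^2)$. For large $r$, the number $e=(Q-1)/m$ is an integer prime to $l$, and $I\subset C(k_r)$. Only $O(Q^{N-g-1})$ members of $T$ meet $I$, so we can choose $D\in T$ disjoint from $I$. Let $L=H^0(C,\cO(D))$, a $\bk$-space of functions of dimension $N-g+1$.

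Let $L'$ be the vector space of those $h\in H^0(\cO(eD))$ for which there is an $h'\in H^0(\cO(e\,\s D))$ with
$$h'(\s z)=h(z)\qquad\mbox{for all }z\in C(k_r)\setminus D.$$
Suppose that $f\in L$ is $k_r$-rational and $\dv f+D\in T$. There is a $k_r$-rational function $f'$ with divisor $\s(\dv f)$. Scale it so that $f'(\s w)=f(w)$ at one $k_r$-point $w$ outside $\dv f$. The exponent $e$ kills the elements of $k_r^\times$ of order prime to $p$. So Lemma \ref{perm}(2) gives $f^e\in L'$.

Let $\xi$ be a linear form on $H^0(\cO(eD))$ vanishing on $L'$. The polynomial $f\mapsto\xi(f^e)$ on $L$ is homogeneous of degree $e$. The number of its $k_r$-rational zeros is at least
$$\epsilon(Q-1)Q^{N-g}>eQ^{\dim L-1}.$$
By the Schwartz--Zippel bound it vanishes identically. Hence $(1+th)^e\in L'$ for all $h\in L$ and $t\in\bk$. Taking the coefficient of $t$ gives $eh\in L'$. Thus $L\subset L'$.

A basis $1,h_1,\ldots,h_{N-g}$ of $L$ embeds $C$ as a projective curve of degree $N$, which is cut out set-theoretically by forms of degree $N$. For such a form $G$, the function $G(1,h'_1,\ldots,h'_{N-g})$ has degree at most $N^2e<Q/2$. It has at least $|C(k_r)|-N$ zeros, so it vanishes. The $h'_i$ therefore define a morphism $\varphi:C\ra C$ with
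$$\varphi(\s z)=z\qquad\mbox{for all }z\in C(k_r)\setminus D.$$

As $g\geq2$, the Riemann--Hurwitz formula shows that $\varphi$ is a power of relative Frobenius followed by an isomorphism. On closed points it therefore agrees with an element of $\Aut(C)$. So $\s$ agrees on $I$ with an element of $\Aut(C)$. Since $I$ is arbitrary and $\Aut(C)$ is compact, $\s$ is induced by some $\alpha\in\Aut(C)$. By Lemma \ref{perm}(1), $\alpha$ acts trivially on the $p$-power torsion of $J$. $\Box$

\begin{cor}\label{orbit}
Let $C$ be any hyperbolic curve over $\bk$. Two points $x,y$ are joined by an invariant pro-$\Sigma$ path if and only if $y\in\Gamma^\Sigma(C)\,x$. The group $\Gamma^\Sigma(C)$ embeds in $\Gal(\bk/\F_l)$.
\end{cor}
{\em Proof.} Choose $p\in\Sigma$. Write the pro-$\Sigma$ universal cover $\tilde C$ as the limit of Galois covers $Y$ whose compactifications $Y^c$ have genus at least two. Let $K_Y\subset\Aut(Y^c)$ be the kernel of the action on $T_p\Pic^0(Y^c)$. It is normal and contains no non-trivial $\bk$-linear automorphism. All commutators in $\Aut(Y^c)$ are $\bk$-linear, so $K_Y$ is central. In particular its elements commute with deck transformations and descend to lower levels of the tower.

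Lift an invariant path to $\tilde C$, and let $x_Y,y_Y\in Y$ be the images of its ends. By Proposition \ref{prop}, the compact sets $\{\alpha\in K_Y:\alpha x_Y=y_Y\}$ are non-empty. An element of their inverse limit is an automorphism of the tower that commutes with the deck group. It preserves the branch locus, which is the set of punctures. So it induces an element of $\Gamma^\Sigma(C)$ taking $x$ to $y$.

Conversely, let ${\cal G}$ be the group of automorphisms of $\tilde C$ covering elements of $\Aut(C)$. Let ${\cal Z}$ be the centralizer of the deck group in ${\cal G}$. It is normal and maps onto $\Gamma^\Sigma(C)$. A $\bk$-linear element of ${\cal Z}$ acts trivially on every $H_1(Y^c)$, so it is trivial. Thus ${\cal Z}$ embeds in $\Gal(\bk/\F_l)$, and so does $\Gamma^\Sigma(C)$. As before, ${\cal Z}$ is central in ${\cal G}$. For $\tilde\alpha\in{\cal Z}$, the Galois action on $\tilde C$ that fixes a lift $\tilde x$ of $x$ therefore fixes $\tilde\alpha\tilde x$ too. This gives an invariant path from $x$ to $\alpha x$. $\Box$

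\medskip

To return to $X$, we need the following well-known fact. We include a proof that covers all $\Sigma$.

\begin{lem}\label{inject}
For every stratum $C$, the map $\iota:\pi_1^\Sigma(C)\ra\D^\Sigma$ is injective.
\end{lem}
{\em Proof.} The group $\pi_1(S)$ is torsion-free, and residually a $p$-group for each $p$. So the boundary circles of all the pieces have infinite order in its pro-$p$ completion. This settles the case $C\simeq\Gm$.

It also gives, for $p\in\Sigma$, a Galois $p$-cover $S'\ra S$ in which every such circle has order at least three. By Riemann--Hurwitz, all lifts of hyperbolic pieces then have positive genus. Enlarge $S'$ to dominate the mod $p$ homology cover, so that no annulus joins such a lift to itself.

Let $C$ be hyperbolic and let $S_0$ be a lift of $S_C$. Every component of $S'\setminus S_0$ has positive genus or is a punctured disc. For a finite $\Sigma$-group $G$, each element of the diagonal copy of $G$ in the $\Sigma$-group $G\wr\Z/|G|$ is a commutator. Using one handle in each component of positive genus, we can thus extend any homomorphism $\pi_1(S_0)\ra G$ to $\pi_1(S')\ra G\wr\Z/|G|$. Hence $\iota$ is injective on $\pi_1^\Sigma(S_0)$, which contains its kernel. $\Box$

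\medskip

Now let $\g$ be an invariant pro-$\Sigma$ path from $x$ to $y$ on $\bX$. By (E), $x_s$ and $y_s$ lie on one stratum $C$. Apply (E) also to a lift of $\g$ to any Galois $\Sigma$-cover $Y$. The ends of the lift reduce to one stratum, which is a connected \'etale cover of $C$. So $\g$ agrees on $Y$ with a path coming from $C$.

By compactness, $\g=\iota(\g_0)$ for some path $\g_0$ in $C$. By Lemma \ref{inject}, $\g_0$ is invariant. Conversely, $\iota$ takes invariant paths to invariant paths. Theorem \ref{B} now follows from (B) when $C\simeq\Gm$, and from Corollary \ref{orbit} when $C$ is hyperbolic. $\Box$

\section{Proof of corollaries}

{\em Corollary \ref{count}}

Since $\cX$ is regular, its $R$-points reduce to smooth points. Every smooth $k$-point arises in this way, by Hensel's lemma. Theorem \ref{A} says that reduction and $x\mapsto[\hP_{(n)}(x)]$ have the same fibers. $\Box$

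\medskip

{\em Corollary \ref{tripod}}

There is one stratum $C$, and $\Aut(C)=S_3\times\Gal(\bk/\F_l)$. This group acts on $H_1(C)=(\Z_p^3/\Z_p)(1)$ with kernel $\Gamma=\Gal(\bk/\F_l(\mu_{p^\infty}))$. Hence $\Gamma^{\{p\}}(C)\subset\Gamma$.

The outer automorphisms of a finitely generated pro-$p$ group that are trivial on its abelianization form a pro-$p$ group. Since $\Gamma$ has order prime to $p$, its outer action is trivial. So $\Gamma^{\{p\}}(C)=\Gamma$, and Theorem \ref{B} applies. $\Box$

\section{Comment}

Together with \cite{BD}, the theorems describe three versions of the $l$-component. The $\Q_p$-unipotent class records the stratum of a point. The pro-$p$ class records its reduction, up to the ambiguity in Theorem \ref{B}. The metabelian prime-to-$l$ class records the reduction itself. So a local condition at $l$ imposed on pro-$p$ torsors can retain congruence information, even at a prime of good reduction, where the unipotent condition is trivial.

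We have not proved a common strengthening of the two theorems, namely that the fibers in Theorem \ref{B} are already those of a solvable quotient whose length is independent of $X$ and $F$. The first proof uses Lang covers, whose degrees involve arbitrary primes other than $l$. The second uses families of covers with moving branch points, and we have no bound on the solvable length of their monodromy.

\end{document}
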